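# All differentials in the Goodwillie spectral sequence for the mod 2 homology of an infinite loop space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuhn and McCarty found a family of universal differentials in the Goodwillie spectral sequence for $H_*(\Omega^\infty X;\mathbb F_2)$, and computed the spectral sequence when there are no others. We identify every page and every differential, for every spectrum $X$, in terms of the Adams spectral sequences for maps from dual Brown–Gitler spectra to $X$. We deduce that $E^\infty$ is always unstable and that it need not be a subquotient of the algebraic $E^\infty$-term. This answers two of their questions. We also determine exactly when the spectral sequence converges for bounded below spectra of finite type.

## 1. Introduction

Homology has coefficients in $\mathbb F_2$, and $H=H\mathbb F_2$. Hom and Ext are taken in locally finite right modules over the Steenrod algebra $\mathcal A$.

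Let $X$ be a spectrum and put $M=H_*X$. The Goodwillie tower $\{P_jX\}$ of $\Sigma^\infty_+\Omega^\infty X$ has the extended powers $D_jX$ as its layers. Its homology spectral sequence $E^r(X)$ starts from $H_nD_jX$ in *weight* $j$ and *degree* $n$. The differential $d^r$ raises weight by $r$ and lowers degree by one. If $X$ is $0$-connected, the spectral sequence converges strongly to $H_*\Omega^\infty X$.

### Previous results

Kuhn and McCarty [KM] showed that each page is a primitively generated Hopf algebra. Its primitives lie in weights $2^s$. Those of weight $2^s$ form a subquotient $V_s$ of $\mathcal R_sM$, the span of the Dyer–Lashof monomials of length $s$ on $M$. All differentials are generated by maps
$$d^{2^t-2^s}\colon V_s\to V_t\qquad(t>s).$$

They determined these maps for $t=s+1$. These differentials alone define an algebraic spectral sequence, whose last page $E^{\mathrm{alg},\infty}(M)$ they computed. They called the nonzero differentials with $t\ge s+2$ *rogue*. They computed some examples and gave a sufficient condition for there to be none. They left three questions open [KM, Remarks 1.10, 1.15, 1.18]:

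1. Is $E^\infty(X)$ unstable for every $X$?
2. Is $E^\infty(X)$ always a subquotient of $E^{\mathrm{alg},\infty}(M)$?
3. When does the spectral sequence converge if $X$ is not $0$-connected?

Several other results bear on the problem.

- Goerss [G1] identified the relevant derived functors with Ext groups of Brown–Gitler modules.
- Goerss, Lannes and Morel [GLM, G2] described the Dieudonné module of $H_*\Omega^\infty X$ using Brown–Gitler spectra.
- For connective $X$, Kuhn [K2] proved that the Hurewicz map sends Adams filtration $s$ to weight at least $2^s$, extending work of Lannes and Zarati.
- Kuhn [K3] constructed Dyer–Lashof operations on the Adams spectral sequences used below.
- Haugseng and Miller [HM] studied a different spectral sequence, built from an Adams resolution.

These results suggest a close relation with the Adams spectral sequence, and I claim no priority for that expectation. To my knowledge, the rogue differentials have not been identified and the three questions have remained open.

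### New results

Let $G(n)$ be the free unstable right $\mathcal A$-module on a class $\iota_n$ of degree $n$. Let $T_n$ be the dual Brown–Gitler spectrum with $H_*T_n=G(n)$, and set $T_n=0$ for $n<0$. Put $U_n=\Sigma^{-1}T_{n+1}$, with top homology class $u_n$. There is a map $p\colon U_n\to T_n$ with $p_*u_n=\iota_n$. It is an equivalence for even $n$.

Let $X=X_0\leftarrow X_1\leftarrow\cdots$ be the canonical Adams tower, with layers $K_s=X_s/X_{s+1}=H\wedge X_s$. Put
$$\mathsf E^s_n=\operatorname{Ext}^{s,s}(H_*U_n,M)=\operatorname{Ext}^{s,s-1}(G(n+1),M).$$
A map $e\colon U_n\to X_s/X_t$ with $t\ge s+2$, or a map $e\colon U_n\to X_s$, has a class $[e]\in\mathsf E^s_n$. A map $f\colon T_n\to X/X_t$ has a boundary $\partial f\colon U_{n-1}\to X_t$, and we put
$$o(f)=[\partial f]\in\mathsf E^t_{n-1}.$$

For $t\ge s+2$, an *$(s,t)$-pair* is a pair of homotopy classes $(e,f)$ making the following square commute:
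$$\begin{array}{ccc}U_n&\xrightarrow{\ e\ }&X_s/X_t\\ {\scriptstyle p}\downarrow&&\downarrow\\ T_n&\xrightarrow{\ f\ }&X/X_t.\end{array}$$
Define
$$Z^{s,t}=\{[e]:(e,f)\text{ is an }(s,t)\text{-pair}\}\subset\mathsf E^s,\qquad Z^{s,\infty}=\bigcap_tZ^{s,t},$$
$$B^{s,t}=\{o(f):fp\text{ lifts to }X_s/X_t\}\subset\mathsf E^t\qquad(0\le s<t).$$
Put $B^t=B^{0,t}$ and $B^0=0$. Thus $B^t$ is the group of all Adams boundaries in $\mathsf E^t$.

The group $\mathsf E^s$ is naturally a subquotient of $\mathcal R_sM$ [G1, KM]; we fix the identification in §4. For $B\subset\mathsf E^s$, let $\widetilde B\subset\mathcal R_sM$ denote its preimage.

**Theorem A.** *Let $X$ be any spectrum.*

1. *On page $2^s$ we have $V_s=\mathcal R_sM/\widetilde B^s$.*
2. *For $t\ge s+2$, on page $2^t-2^s$ we have*
$$V_s=Z^{s,t}/B^s,\qquad V_t=\mathcal R_tM/\widetilde B^{s+1,t},$$
*and for every $(s,t)$-pair $(e,f)$,*
$$d^{2^t-2^s}[e]=o(f).$$
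3. *The primitives of $E^\infty(X)$ in weight $2^s$ are $Z^{s,\infty}/B^s$.*

In even degree $n$, part 2 says that $d^{2^t-2^s}$ is the Adams differential $d_{t-s}$ for $[T_n,X]_*$ from stem $0$ to stem $-1$. In odd degree, $fp$ can have higher Adams filtration than $f$, and the source of the differential moves accordingly.

The theorem reduces the problem to stable Adams differentials, which it does not compute. This dependence is unavoidable. Since $T_0=S^0$, every nonzero Adams differential $d_r$, $r\ge2$, of every spectrum occurs as a rogue differential for one of its shifts.

**Theorem B.**

(a) *The topological and algebraic spectral sequences for $X$ agree if and only if, for every $n$, the Adams spectral sequence for $[T_n,X]_*$ has no nonzero $d_r$, $r\ge2$, from stem $0$ to stem $-1$.*

(b) *$E^\infty(X)$ is an unstable $\mathcal A$-module for every spectrum $X$.*

(c) *For $X=S^{-2}\cup_{\eta^2}e^1$, $E^\infty(X)$ is not a subquotient of $E^{\mathrm{alg},\infty}(M)$, even as a bigraded vector space. There is also a $0$-connected finite spectrum for which it is not a subquotient as a bigraded Hopf algebra.*

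Let $\Gamma_n$ be the image of $p^*\colon[T_n,X]\to[U_n,X]$, filtered by the Adams filtration of $[U_n,X]$. Let $\Omega_0^\infty X$ be the base component of $\Omega^\infty X$.

**Theorem C.** *Let $X$ be bounded below with finitely generated homotopy groups, and put $\pi=\pi_0X$. The primitives of $E^\infty(X)$ in weight $2^s$ and degree $n$ are $\operatorname{gr}^s\Gamma_n$. The map $H_*\Omega^\infty X\to\lim_jH_*P_jX$ is isomorphic to the completion map*
$$\mathbb F_2[\pi]\otimes H_*\Omega_0^\infty X\longrightarrow\mathbb F_2[[\pi^\wedge_2]]\otimes H_*\Omega_0^\infty X.$$
*In particular, the spectral sequence converges strongly to $H_*\Omega^\infty X$ if and only if $\pi_0X$ is a finite $2$-group.*

For mod 2 homology we can also replace Kuhn's lower bound by an exact value. Let $\tau\colon T_n\to S^n$ be the projection to the top cell, obtained by iterating $p$.

**Corollary D.** *Let $X$ be as in Theorem C, and let $\alpha\in\pi_nX$ with $n\ge1$. If $\alpha\tau p\colon U_n\to X$ has Adams filtration exactly $s$, then the Hurewicz image of $\alpha$ in $H_n\Omega^\infty X$ has weight exactly $2^s$. If $\alpha\tau p=0$, the Hurewicz image is zero.*

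## 2. Results used

### Facts from Kuhn–McCarty

**(F1)** [KM, Proposition 1.3, Lemma 4.19] The functor $\mathcal R_s$ is exact, and its underlying vector space is functorial in graded vector spaces. There is an exact sequence
$$0\to\mathcal R_{s-1}N\xrightarrow{q}\mathcal R_sN\xrightarrow{\epsilon}\Sigma^{-1}\mathcal R_s\Sigma N\to0.$$
Here $q$ is squaring and $\epsilon$ is the $\mathcal A$-linear suspension map. In particular, $\epsilon$ is bijective in odd degrees.

**(F2)** [KM, Proposition 1.2, Theorem 1.4, Corollary 1.8, §5.2] The spectral sequence is one of Hopf algebras with $\mathcal A$-action, compatibly with $H_*\Omega^\infty X$. Every page, including $E^\infty$, has the form
$$\mathbb U(V)=S^*(V)/(v^2-qv),\qquad V=\bigoplus_sV_s.$$
On $E^1$ we have $V_s=\mathcal R_sM$. Only the differentials $d^{2^t-2^s}$ can be nonzero. Passing to the next page replaces $V_s$ by $\ker d^{2^t-2^s}$. It replaces $V_a$, for $a\ge t$, by $V_a/q^{a-t}\operatorname{im}d^{2^t-2^s}$. The other $V_a$ are unchanged.

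**(F3)** [KM, Corollary 1.7, Theorem 1.16, Lemmas 4.20 and 4.33] The *Singer differential* is the $\mathcal A$-linear map
$$d\colon\mathcal R_s\Sigma^{-1}N\to\mathcal R_{s+1}N,\qquad d(Q^I\sigma^{-1}x)=\sum_{i\ge0}Q^IQ^{i-1}(xSq^i).$$
It satisfies $d\circ d=0$ and commutes with $q$ and $\epsilon$. It is zero if $N$ is unstable. In the spectral sequence, $d^{2^s}(\epsilon z)=dz$ for $z\in\mathcal R_s\Sigma^{-1}M$.

Its homology at $\mathcal R_sN$ is
$$\mathcal H_sN\cong\Sigma^{-1}\Omega^\infty_s\Sigma^{1-s}N,$$
where $\Omega^\infty_s$ is the $s$th derived functor of the largest unstable submodule. Hence $\Sigma\mathcal H_sN$ is unstable, and $\mathcal H_s$ vanishes on injectives for $s>0$. Evaluation on $u_n$ identifies $\operatorname{Hom}(H_*U_n,N)$ with $(\mathcal H_0N)_n$.

**(F4)** [KM, Theorem 1.12, Lemma 4.35] We have $E^{\mathrm{alg},\infty}(M)=\mathbb U(\bigoplus L_sM)$, where $L_sM$ is the largest unstable submodule of $\mathcal H_sM$. It is all of $\mathcal H_sM$ in even degrees, and is the kernel of $Sq^k$ in degree $2k-1$. The two spectral sequences agree exactly when there are no rogue differentials.

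**(F5)** [KM, Theorem 1.6(c)] If $H_*\Omega^\infty X\to H_*X$ is onto, all the algebra generators of $E^1(X)$ are permanent cycles, so $E^1(X)=E^\infty(X)$.

For $m\in(\mathcal H_0N)_n$, we have $mSq^i=0$ when $2i>n+1$. We also have $Q^{i-1}(mSq^i)=0$ when $2i<n+1$. Therefore
$$d(\sigma^{-1}m)=\begin{cases}(mSq^k)^2,&n=2k-1,\\0,&n\text{ even}.\end{cases}\tag{2.1}$$

### Brown–Gitler spectra

We use the following standard properties [BG, GLM, HK]. We take finite models, with $T_0=S^0$ and $T_1=S^1$. For $n\ge2$, $T_n$ is a $0$-connected finite $2$-torsion spectrum. The maps $H_*\Omega^\infty T_n\to H_*T_n$ are onto. The Mahowald exact sequences are realized by cofibre sequences
$$\Sigma^{-1}C_n\xrightarrow{i}U_n\xrightarrow{p}T_n\xrightarrow{\beta}C_n,\qquad C_{2k}=0,\quad C_{2k-1}=T_k.\tag{2.2}$$
The map $\beta$ is zero in homology. For $n=2k-1$ we have $\Sigma^{-1}C_n=U_{k-1}$ and $i_*u_{k-1}=u_nSq^k$.

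**Lemma 2.1.** *For $n\ge0$ there is a class $c_n\in\widetilde H_n\Omega^\infty T_n$ that maps to $\iota_n$ in $H_nT_n$ and to zero in $\widetilde H_n\Omega^\infty C_n$.*

*Proof.* For even $n$ choose any lift of $\iota_n$, taking $c_0=[1]-[0]$. For $n=2k-1$ use $T_n\simeq\Sigma T_{n-1}$, and let $c_n$ be the homology suspension $\sigma c_{n-1}$. This class is primitive, and so is its image $v\in H_n\Omega^\infty T_k$.

The spectral sequences of $T_{2k}$, $\Sigma T_n$, $T_k$ and $\Sigma T_k$ converge strongly and collapse by (F5). The map $T_{2k}\to\Sigma T_n$ is onto in homology. It is therefore onto on $E^1$, and hence on $H_*\Omega^\infty$. Its composite with $\Sigma\beta$ is null, so $\Sigma\beta$ induces zero on $\widetilde H_*\Omega^\infty$. Thus $\sigma v=0$.

If $v\ne0$, its leading term in $E^\infty(T_k)=E^1(T_k)$ is a nonzero primitive of odd degree. By (F1), its suspension is nonzero in $E^1(\Sigma T_k)=E^\infty(\Sigma T_k)$. This contradicts $\sigma v=0$. ∎

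## 3. The tower as a filtered algebra

Let $\mathrm{Fil}$ be the $\infty$-category of sequences $N=(F^1N\leftarrow F^2N\leftarrow\cdots)$ of $H$-modules with $\lim F^jN=0$, under completed Day convolution. Let $\mathrm{Alg}$ be the presentable $\infty$-category of nonunital $E_\infty$-algebras in $\mathrm{Fil}$. Write $\operatorname{Sym}$ for the free nonunital $E_\infty$-algebra over $H$, and $V(j)$ for a module $V$ placed in weight $j$.

We use the following standard facts; see [BrM] for this formalism.

- The functor $\operatorname{gr}$ is conservative and symmetric monoidal. It preserves limits and colimits, both of modules and of algebras.
- The zero-multiplication functor $z\colon\mathrm{Fil}\to\mathrm{Alg}$ has a left adjoint $\cot$, the derived indecomposables. This adjoint commutes naturally with colimit-preserving symmetric monoidal functors.
- A nonunital $E_\infty$-$H$-algebra $R$ has a functorial completed adic filtration, with associated graded $\operatorname{Sym}((\cot R)(1))$.

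Write $\widetilde P_j$ for the reduced Goodwillie tower.

**Proposition 3.1.** *There is a colimit-preserving functor $J\colon\mathrm{Sp}\to\mathrm{Alg}$ with natural equivalences of graded algebras and of towers*
$$\operatorname{gr}J(X)\simeq\operatorname{Sym}((H\wedge X)(1)),\qquad F^1J(X)/F^{j+1}J(X)\simeq H\wedge\widetilde P_jX.$$
*They give the same identification of $\operatorname{gr}^jJ(X)$ with $H\wedge D_jX$.*

*Proof.* For $0$-connected $X$, let $J(X)$ be the adic filtration of the augmentation ideal $R$ of $H\wedge\Sigma_+^\infty\Omega^\infty X$. It is known that $\cot R\simeq H\wedge X$ naturally, and that the adic tower is the Goodwillie tower [BaM, K1; see also K2, §1.1]. We extend this construction to all spectra.

Consider functors with values in $\mathrm{Alg}$, in $\mathrm{Fil}$, or in graded algebras. Call such a functor *admissible* if it preserves filtered colimits and its $j$th graded piece is $j$-excisive for every $j$. We claim that restriction from $\mathrm{Sp}_{\ge c-1}$ to $\mathrm{Sp}_{\ge c}$ is an equivalence on admissible functors.

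Let $X^\bullet$ be the Čech conerve of $X\to0$, so that $X^m\simeq(\Sigma X)^{\oplus m}$. The inverse to restriction sends $F$ to the functor $X\mapsto\operatorname{Tot}F(X^\bullet)$. This can be checked on each $G=\operatorname{gr}^jF$.

The $m$th normalized term of $G(X^\bullet)$ is the cross effect $\operatorname{cr}_mG(\Sigma X,\dots,\Sigma X)$, which vanishes for $m>j$. So the totalization is the finite limit $\operatorname{Tot}_j$. It is therefore $j$-excisive and preserves filtered colimits. If $G$ is already defined and $j$-excisive on a category $\mathrm{Sp}_{\ge b}$ containing $X$, then $G(X)\to\operatorname{Tot}_jG(X^\bullet)$ is an equivalence by excision. This proves the claim.

A functor on $\mathrm{Sp}$ preserving filtered colimits is the same as a compatible family of such functors on the $\mathrm{Sp}_{\ge c}$. Excision can be tested on these subcategories, because every strongly cocartesian cube is a filtered colimit of bounded below strongly cocartesian cubes. Hence $J$ and both equivalences extend to $\mathrm{Sp}$. The extension preserves colimits because $\operatorname{gr}J$ does.

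Finally, by the classification of homogeneous functors [Go], homotopy classes of natural $H$-linear self-equivalences of $H\wedge D_j$ are the units of $H^0(B\Sigma_j;\mathbb F_2)$. There is only one such unit. ∎

Let $g\colon\mathrm{Alg}\to\mathrm{Sp}$ be the right adjoint of $J$. It is a nonconnective version of the spectrum of units $1+A$.

For $A\in\mathrm{Alg}$, let $A^{<j}$ be its truncation to weights below $j$, and let $A^{\ge j}$ be the fibre of $A\to A^{<j}$. Define $\rho_jA$ by $F^a\rho_jA=F^{aj}A$. The functor $\rho_j$ is lax symmetric monoidal. Its symmetric monoidal left adjoint $(-)^{[j]}$ multiplies all weights by $j$.

The inequalities $a\le aj$ give natural algebra maps $\rho_jA\to A$ and $A\to A^{[j]}$. The first factors as $\rho_jA\simeq\rho_j(A^{\ge j})\to A^{\ge j}\to A$.

**Lemma 3.2.**

(a) *There are natural equivalences $g(zN)\simeq F^1N$ and natural fibre sequences*
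$$g(A^{\ge j+1})\to g(A^{\ge j})\to\operatorname{gr}^jA.$$

(b) *The map $g(\rho_jA)\to g(A^{\ge j})$ is an equivalence.*

*Proof.* By Proposition 3.1, $\cot J(X)$ is $H\wedge X$ concentrated in weight one. Hence
$$\operatorname{Map}(J(X),zN)\simeq\operatorname{Map}_H(H\wedge X,F^1N),$$
which gives the first assertion.

Suppose that $\operatorname{gr}N$ is concentrated in one weight $a$. Then $\operatorname{Map}(N^{\otimes m},N)$ is contractible for $m\ge2$, since $F^{ma}N=0$. So $zN$ is the only algebra structure on $N$. Applying $g$ to the fibre sequence $A^{\ge j+1}\to A^{\ge j}\to(A^{\ge j})^{<j+1}$ now proves (a).

Both sides of (b) preserve limits in $A$. We have $A=\lim A^{<a}$, and the successive fibres of this tower each have a single weight. It therefore suffices to treat $A=zN$. The functor $\rho_j$ and its transformation to the identity commute with $z$. By (a), the map in question is then the identity of $F^jN$. ∎

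Thus a map $e\colon U\to g(A^{\ge j})$ is the same as an algebra map $J(U)^{[j]}\to A$. The restriction of this algebra map to $J(U)$ is adjoint to the composite $U\to gA$. On $\operatorname{gr}^j$ it is the $H$-linear extension of $U\to g(A^{\ge j})\to\operatorname{gr}^jA$, by naturality from the case of a single weight. Write
$$\lambda_e\colon H_*U\to\pi_*\operatorname{gr}^jA$$
for the induced map.

In the next lemma, $\delta\colon\pi_n(F^1/F^j)\to\pi_{n-1}\operatorname{gr}^j$ is the connecting map of a filtered module, and $\ell$ is projection to weight one.

**Lemma 3.3.** *Let $j\ge2$, and suppose given a map of cofibre sequences*
$$\begin{array}{ccccc}U&\to&Y&\to&C\\ {\scriptstyle e}\downarrow&&{\scriptstyle h}\downarrow&&{\scriptstyle f}\downarrow\\ g(A^{\ge j})&\to&gA&\to&g(A^{<j}).\end{array}$$
*Let $\hat h\colon J(Y)\to A$ and $\hat f\colon J(C)\to A^{<j}$ be the adjoints. Let $f_{(j)}\colon H_*D_jC\to\pi_*\operatorname{gr}^jA$ be the $j$th extended power over $H$ of $\operatorname{gr}^1\hat f$, followed by multiplication.*

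(a) *For $c\in H_n\widetilde P_{j-1}C$,*
$$\delta\hat f_*c=f_{(j)}(\delta c)+\lambda_e(\partial\ell c),$$
*where $\partial\colon H_nC\to H_{n-1}U$ is the boundary map.*

(b) *Suppose that $c\in H_n\widetilde P_jY$ maps to zero in $H_n\widetilde P_jC$. Then there is $u\in H_nU$, mapping to $\ell c$, such that $\hat h_*c\in\pi_n(F^1A/F^{j+1}A)$ is the image of $\lambda_e(u)$.*

*Proof.* Form the pushout in $\mathrm{Alg}$
$$W=J(Y)\sqcup_{J(U)}J(U)^{[j]}.$$
The left square gives a map $W\to A$. Killing $J(U)^{[j]}$ gives a map $W\to J(C)$.

On associated graded algebras, $J(U)\to J(U)^{[j]}$ is null: its source is free on weight one, and its target is zero in that weight. Therefore
$$\operatorname{gr}W\simeq\operatorname{Sym}\big((H\wedge C)(1)\oplus(H\wedge U)(j)\big).$$
It follows that $W^{<j}\simeq J(C)^{<j}$. Under this equivalence, the map to $A^{<j}$ is induced by $\hat f$. It also follows that the maps $W\to J(C)$ and $W\to z\cot W$ give a splitting
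$$\pi_*\operatorname{gr}^jW\cong H_*D_jC\oplus H_*U.$$
The map from this sum to $\pi_*\operatorname{gr}^jA$ is $(f_{(j)},\lambda_e)$.

Since $\cot$ preserves pushouts, $\cot W$ is the filtered module with
$$F^1=H\wedge Y,\qquad F^2=\dots=F^j=H\wedge U,\qquad F^{j+1}=0.$$
Its connecting map is $\partial$. So the connecting map of $W$ is $c\mapsto(\delta c,\partial\ell c)$. Mapping to $A$ proves (a).

The fibre of $F^1W/F^{j+1}W\to H\wedge\widetilde P_jC$ is the summand $H\wedge U$ of $\operatorname{gr}^jW$. In the situation of (b), the image of $c$ in $\pi_n(F^1W/F^{j+1}W)$ therefore comes from some $u\in H_nU$. Mapping to $\cot W$ shows that $u$ maps to $\ell c$. Mapping to $A$ proves the remaining assertion. ∎

## 4. Comparison with the Adams tower

The following construction is a version, for arbitrary spectra, of Kuhn's lifting theorem [K2].

The composite $X\to gJ(X)\to\operatorname{gr}^1J(X)=H\wedge X$ is the usual unit map. By Lemma 3.2, taking fibres gives a map $X_1\to g(J(X)^{\ge2})\simeq g\rho_2J(X)$. Its adjoint is an algebra map
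$$\phi\colon J(X_1)\to\rho_2J(X).$$
Apply the same construction to each $X_s$ and compose. This gives maps $\phi_s\colon J(X_s)\to\rho_{2^s}J(X)$. Naturality of $\rho_2\to\mathrm{id}$ shows that their adjoints form a map of towers
$$X_s\longrightarrow g(J(X)^{\ge2^s}).\tag{4.1}$$

Regard $\phi_s$ as a filtered algebra map $J(X_s)^{[2^s]}\to J(X)$. It induces
$$\Theta_s\colon E^1(X_s)\to E^1(X).$$
This map multiplies weights by $2^s$, preserves products and Dyer–Lashof operations, and carries $d^1$ to $d^{2^s}$. On $H_*X_s$ it is the map $\lambda$ associated to (4.1). It is the composite of the one-step maps $\theta\colon E^1(X_{a+1})\to E^1(X_a)$ for $a<s$.

Put $M_s=H_*X_s$ and $I_s=H_*K_s$. The modules $I_s$ are injective, and there are exact sequences
$$0\to M_s\to I_s\xrightarrow{\partial}\Sigma M_{s+1}\to0.\tag{4.2}$$

**Lemma 4.1.** *The map $\theta$ sends Singer cycles to Singer cycles. It induces the connecting homomorphism $\mathcal H_aM_{s+1}\to\mathcal H_{a+1}M_s$ of (4.2).*

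*Proof.* We may take $s=0$. The multiplication of $H$ gives a linear retraction $\mu\colon I_0\to M$.

Apply Lemma 3.3(a) with $j=2$, $A=J(X)$ and the cofibre sequence $X_1\to X\to K_0$. Here $f$ is the identity of $H\wedge X$, so $\operatorname{gr}^1\hat f$ induces $\mu$. For $b\in\ker\mu$, the left side of the formula is zero. The formula for $d^1$ in (F3), applied to $K_0$, then gives
$$\theta(\partial b)=\sum_iQ^{i-1}\mu(bSq^i).$$

Let $x=\sum_\nu Q^{I_\nu}m_\nu\in\mathcal R_aM_1$ be a Singer cycle. Choose $b_\nu\in\ker\mu$ with $\partial b_\nu=m_\nu$. The connecting homomorphism sends the class of $x$ to the class of the cycle
$$\sum_{\nu,i}Q^{I_\nu}Q^{i-1}(b_\nu Sq^i)\in\mathcal R_{a+1}M\subset\mathcal R_{a+1}I_0.$$
This element is fixed by $\mathcal R_{a+1}(\mu)$. It therefore equals $\sum_\nu Q^{I_\nu}\theta(m_\nu)=\theta(x)$. ∎

Computing Ext from the resolution (4.2), and using (F3), gives
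$$\mathsf E^s=\operatorname{coker}\big(\mathcal H_0(\Sigma^{-1}I_{s-1})\to\mathcal H_0M_s\big),$$
where $I_{-1}=0$. Since $\mathcal H_a$ vanishes on injectives for $a>0$, the iterated connecting homomorphism is an $\mathcal A$-linear isomorphism
$$\mathsf E^s\cong\mathcal H_sM.\tag{4.3}$$
This is the identification used in Theorem A.

Explicitly, let $e\colon U_n\to X_s/X_t$ with $t\ge s+2$. The image $m_e$ of $u_n$ in $I_s$ lies in $\mathcal H_0M_s$. By Lemma 4.1, the Singer cycle $\Theta_s(m_e)$ represents $[e]$. For $n=2k-1$, restriction along the map $i$ of (2.2) corresponds to $Sq^k\colon\mathsf E^s_n\to\mathsf E^s_{k-1}$.

**Proposition 4.2.** *Let $(e,f)$ be an $(s,t)$-pair of degree $n\ge0$. Then $\Theta_s(m_e)$ survives to page $2^t-2^s$, where its differential is represented by $\Theta_t(m_{\partial f})$.*

*If $f$ comes from a map $f'\colon T_n\to X$, then $f'_*c_n\in H_n\Omega^\infty X$ has weight at least $2^s$ and is represented in that weight by $\Theta_s(m_e)$.*

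*Proof.* Put $A=J(X)$ and $A'=A^{<2^t}$. By (4.1), $f$ gives a map $T_n\to gA'$. Let $\hat f\colon J(T_n)\to A'$ be its adjoint, and put
$$w=\hat f_*c_n\in H_n\widetilde P_{2^t-1}X.$$

Apply Lemma 3.3(a) with $j=2^t$ to the cofibre sequence $U_{n-1}\to0\to T_n$, mapped by $f$ to $X_t\to X\to X/X_t$. The class $c_n$ lifts to every stage of the tower, so $\delta c_n=0$. Hence
$$\delta w=\Theta_t(m_{\partial f}).$$

We claim that the image of $w$ in $H_n\widetilde P_{2^s}X$ is the image of $\Theta_s(m_e)$. For $s=0$, it is $\mu(m_e)=m_e$.

For $s\ge1$, apply Lemma 3.3(b) to $A'$, with $j=2^s$ and the cofibre sequence $U_n\to T_n\to C_n$. The required square is the square of the pair $(e,f)$ followed by (4.1). Lemma 2.1 supplies the hypothesis on $c_n$. The resulting class $u$ must be $u_n$, the only class mapping to $\iota_n$.

The map $U_n\to\operatorname{gr}^{2^s}A$ defining $\lambda$ factors through $K_s$. The induced map $I_s\to\pi_*\operatorname{gr}^{2^s}A$ restricts to $\Theta_s$ on $M_s$. Thus $\lambda(u_n)=\Theta_s(m_e)$, which proves the claim.

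These two properties of $w$ are the definition of the asserted differential. If $f$ comes from $f'$, then $\hat f$ is the truncation of $J(f')$, so $w$ is the image of $f'_*c_n$. ∎

## 5. Proof of Theorem A

We must show that Proposition 4.2 accounts for all the differentials. For $e\colon U_n\to X_s/X_t$ with $t\ge s+2$, the cofibre sequence $K_s\to X/X_{s+1}\to X/X_s$ gives the usual description of Adams boundaries:
$$[e]\in B^s\iff e\text{ becomes null in }X/X_{s+1}.\tag{5.1}$$
Also $B^s\subset Z^{s,t}$, as one sees from the pairs $(\partial h,0)$ with $h\colon T_{n+1}\to X/X_s$.

**Lemma 5.1.**

(a) *If $n$ is even, then $Z_n^{s,s+2}=\mathsf E^s_n$. If $n=2k-1$, then*
$$Z_n^{s,s+2}=\{x\in\mathsf E_n^s:xSq^k\in B^s\}.$$

(b) *For $t\ge1$, we have $B^{t-1,t}=qB^{t-1}$.*

(c) *For $t\ge s+2$, the rule $[e]\mapsto o(f)$ defines a homomorphism*
$$Z^{s,t}/B^s\to\mathsf E^t/B^{s+1,t}$$
*with kernel $Z^{s,t+1}/B^s$ and image $B^{s,t}/B^{s+1,t}$.*

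*Proof.* (a) Every class is $[e]$ for some $e\colon U_n\to X_s/X_{s+2}$. For even $n$, $p$ is an equivalence and we are done.

Let $n=2k-1$. If $e$ belongs to a pair, then $ei$ is null in $X/X_{s+2}$. So $[e]Sq^k\in B^s$ by (5.1).

Conversely, suppose that $[e]Sq^k\in B^s$. By (5.1), the map $U_{k-1}\to X/X_{s+2}$ induced by $ei$ factors through the $H$-module $K_{s+1}$. Since $i$ is injective in homology, this factorization extends to a map $e'\colon U_n\to K_{s+1}$. Then $[e-e']=[e]$, and the image of $e-e'$ in $X/X_{s+2}$ extends over $T_n$.

(b) Let $f\colon T_n\to X/X_t$. The map $fp$ lifts to $X_{t-1}/X_t$ exactly when the reduction of $f$ to $X/X_{t-1}$ has the form $h\beta$, for some $h\colon C_n\to X/X_{t-1}$. Every $h$ occurs in this way. Indeed, $\beta$ is zero in homology, so the obstruction $T_n\to C_n\to\Sigma K_{t-1}$ to lifting $h\beta$ is null.

For such $f$ and $h$, the maps $\partial f$ and $\partial h$ extend to a map of cofibre sequences. In homology this gives
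$$\begin{array}{ccccccccc}0&\to&H_*\Sigma^{-1}C_n&\to&H_*U_n&\to&\Sigma H_*U_{n-1}&\to&0\\ &&{\scriptstyle\partial h}\downarrow&&\downarrow&&{\scriptstyle\partial f}\downarrow\\ 0&\to&M_{t-1}&\to&I_{t-1}&\to&\Sigma M_t&\to&0.\end{array}$$
By (2.1), the connecting homomorphism of the top row sends $u_{n-1}$ to $u_{k-1}^2$ if $n=2k-1$, and to zero if $n$ is even.

By naturality and Lemma 4.1, $\theta(m_{\partial f})$ is homologous to $m_{\partial h}^2$ or to zero, respectively. Now apply the multiplicative map $\Theta_{t-1}$. We get $o(f)=q\,o(h)$ for odd $n$, and $o(f)=0$ for even $n$. The classes $o(h)$ exhaust $B^{t-1}$, which proves (b).

(c) The pairs of a given degree form a group, on which $[e]$ and $o(f)$ are additive. If $[e]\in B^s$, then $fp$ lifts to $X_{s+1}/X_t$ by (5.1), so $o(f)\in B^{s+1,t}$. Thus the homomorphism is well defined. Its image is as stated by definition. Its kernel contains $Z^{s,t+1}/B^s$, because $o(f)=0$ whenever $f$ lifts to $X/X_{t+1}$.

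Suppose that $o(f)\in B^{s+1,t}$. After subtracting a pair whose first member lifts to $X_{s+1}/X_t$, we may assume that $o(f)=0$. The obstruction $T_n\to\Sigma K_t$ to lifting $f$ is then the Adams $d_1$ of some $b\colon T_n\to K_{t-1}$. Subtract the pair $(bp,b)$. Neither subtraction changes $[e]$, since $t-1>s$.

Now $f$ lifts to $X/X_{t+1}$. The spectrum $X_s/X_{t+1}$ is the homotopy pullback of $X_s/X_t\to X/X_t\leftarrow X/X_{t+1}$, so $e$ lifts compatibly. Hence $[e]\in Z^{s,t+1}$. ∎

*Proof of Theorem A.* The differentials with target $V_t$ occur consecutively, on the pages
$$2^{t-1}=2^t-2^{t-1}<2^t-2^{t-2}<\dots<2^t-1.$$
We prove by induction on $t\ge1$ that, on page $2^{t-1}$,
$$V_s=Z^{s,t}/B^s\quad(s\le t-2),\qquad V_a=\mathcal R_aM/q^{a-t+1}\widetilde B^{t-1}\quad(a\ge t-1).\tag{$*_t$}$$
For $t=1$ this is the description of $E^1$. Assume $(*_t)$.

*The universal differential.* Put $s=t-1$. By (F3), the differential
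$$d^{2^s}\colon\mathcal R_sM/\widetilde B^s\to\mathcal R_tM/q\widetilde B^s$$
sends $\epsilon y$ to $dy$. Its cokernel is $\mathcal R_tM/(q\widetilde B^s+\operatorname{im}d)$. By Lemma 5.1(b), this is $\mathcal R_tM/\widetilde B^{t-1,t}$.

If $\epsilon y$ is in the kernel, then $dy$ is a square, so $d\epsilon y=\epsilon dy=0$. Thus the kernel lies in $\mathsf E^s/B^s$.

Represent $x\in\mathsf E^s_n$ by $\Theta_s(m)$ with $m\in\mathcal H_0M_s$. Since $\Theta_s$ carries $d^1$ to $d^{2^s}$, formula (2.1) gives
$$d^{2^s}x=\begin{cases}\Theta_s(mSq^k)^2,&n=2k-1,\\0,&n\text{ even}.\end{cases}$$
Squaring is injective on $\mathcal R_sM$. So in the odd case this vanishes exactly when $xSq^k\in B^s$. By Lemma 5.1(a), the kernel is $Z^{s,s+2}/B^s$.

This kernel is zero in negative degrees. Indeed, $\mathsf E^s_n=0$ for $n<-1$, and for $n=-1$ the condition reads $xSq^0\in B^s$.

*The remaining differentials.* Take $s=t-2,t-3,\dots,0$ in turn. On page $2^t-2^s$ we have, inductively,
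$$V_s=Z^{s,t}/B^s,\qquad V_t=\mathcal R_tM/\widetilde B^{s+1,t}.$$
Every nonzero homogeneous element of $V_s$ is represented by a pair of degree $n\ge0$. Proposition 4.2 therefore identifies the whole differential with the homomorphism of Lemma 5.1(c). On the next page,
$$V_s=Z^{s,t+1}/B^s,\qquad V_t=\mathcal R_tM/\widetilde B^{s,t}.$$

After the step $s=0$, (F2) gives $(*_{t+1})$. This proves parts 1 and 2. Part 3 follows by intersecting over $t$. ∎

## 6. Proof of Theorem B

**(a)** The condition on Adams differentials says that $B^t=0$ for all $t$. If it holds, Theorem A shows that there are no rogue differentials.

Conversely, suppose there are none. Theorem A and Lemma 5.1 give
$$B^t=B^{0,t}=B^{1,t}=\dots=B^{t-1,t}=qB^{t-1}.$$
Since $B^0=0$, all $B^t$ vanish. Now apply (F4).

**(b)** The primitives of $E^\infty$ in weight $2^s$ lie in $Z^{s,s+2}/B^s\subset\mathcal H_sM/B^s$. Let $x$ be such a primitive, of degree $n$. If $2i>n+1$, then $xSq^i=0$ because $\Sigma\mathcal H_sM$ is unstable. If $2i=n+1$, then $xSq^i=0$ by Lemma 5.1(a). So the primitives are unstable. They generate $E^\infty$, and the Cartan formula finishes the proof.

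**(c) The two-cell example.** Let $X=S^{-2}\cup_{\eta^2}e^1$, so that $M=\Sigma^{-2}\mathbb F_2\oplus\Sigma\mathbb F_2$.

In $\operatorname{Ext}(\mathbb F_2,M)$, stem $0$ is spanned by $y=h_1^2$ on the bottom cell. Stem $1$ is spanned by $h_2,h_0h_2,h_0^2h_2$ on the bottom cell and the tower $h_0^a\iota$ on the top cell.

For $n=1$, (2.2) is the cofibre sequence of the mod 2 Moore spectrum. It gives an exact sequence
$$\operatorname{Ext}^{s-1,s}(\mathbb F_2,M)\xrightarrow{h_0}\operatorname{Ext}^{s,s+1}(\mathbb F_2,M)\to\mathsf E^s_1\xrightarrow{Sq^1}\mathsf E^s_0\xrightarrow{h_0}\mathsf E^{s+1}_0.$$
By (F4), $L_*M$ is spanned in degree $0$ by $y$, of weight $4$. In degree $1$ it is spanned by $\iota$ and $h_2$, of weights $1$ and $2$. So in degree $1$, $E^{\mathrm{alg},\infty}$ has basis $\iota,h_2,\iota y,h_2y$, of weights $1,2,5,6$. It is zero in weight $4$ and degree $1$.

Since $h_0y=0$, there is $x\in\mathsf E^2_1$ with $xSq^1=y$. Since $\eta^2$ is null in $X$, we have $y\in B^2$. So $x\in Z^{2,4}$ by Lemma 5.1(a).

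For $t\ge4$ we have $\mathsf E^t_0=0$, so $x\in Z^{2,\infty}$. Finally, $B^2_1=0$, because it is the image under $d_2$ of $\operatorname{Hom}(G(2),M)=0$. Thus $E^\infty(X)$ is nonzero in weight $4$ and degree $1$.

Here $\pi_0X=0$, so by Theorem C this spectral sequence converges strongly.

**The $0$-connected example.** Let $Y=\Sigma^{-1}\Sigma^\infty\mathbb CP^2$. Write $N=\widetilde H_*\mathbb CP^2=\langle a,b\rangle$, with $|a|=2$, $|b|=4$ and $bSq^2=a$.

By (F1), there are unique elements $x,y\in\mathcal R_2\Sigma^{-1}N$, of degrees $15$ and $7$, that suspend to $b^4$ and $a^4$. Since $b^4Sq^8=a^4$, we have $xSq^8=y$. Both are Singer cycles by (F3), because $N$ is unstable. If $y=dv$, then $a^4=\epsilon dv=d\epsilon v=0$, again by (F3), which is false. Hence $y$ is nonzero in
$$\mathsf E^2_7(Y)=\operatorname{Ext}^{2,2}(G(8),N).$$

By (F5) and part (a), $y$ is a permanent cycle in the Adams spectral sequence for $[T_8,\Sigma^\infty\mathbb CP^2]_*$. That spectral sequence converges, so $y$ is represented by a map $U_7\to Y_2\to Y$. Let $X$ be the cofibre of this composite. It is finite and $0$-connected, and fits in a cofibre sequence
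$$Y\to X\to T_8.$$
The attaching map has Adams filtration at least $2$, so $M\cong H_*Y\oplus G(8)$. By construction, $y\in B^2(X)$.

By (F5) and part (a), $B^t(T_8)=0$. Hence $B^t(X)\subset\mathsf E^t(Y)$. The latter group vanishes below degree $2^t$, being a subquotient of $H_*D_{2^t}Y$. So $B^t_{14}(X)=0$ for $t\ge4$, and no rogue differential leaves $V_2$ in degree $15$. Also $B^2_{15}(X)=0$, because $H_{16}X=0$.

The primitives of $E^\infty(X)$ in weight $4$ and degree $15$ are therefore
$$\{x'\in\mathsf E^2_{15}(X):x'Sq^8\in B^2(X)\}.$$
This finite-dimensional space contains $(L_2M)_{15}=\ker Sq^8$. It also contains $x\notin\ker Sq^8$, so it has strictly larger dimension.

The primitives of a Hopf subquotient of $\mathbb U(L_*M)$ form a subquotient of $L_*M$, by the Milnor–Moore correspondence [KM, §§5.1–5.2]. So $E^\infty(X)$ is not a Hopf subquotient. ∎

## 7. Proofs of Theorem C and Corollary D

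Let $X$ be bounded below with finitely generated homotopy groups. Each $H_nP_jX$ is then finite, so the $\lim^1$ terms vanish. The group
$$\widehat H_n=\lim_jH_nP_jX$$
is compact and completely filtered by weight. Its associated graded is $E^\infty_n$, the degree $n$ part of $E^\infty(X)$.

**Step 1: the primitives.** Let $x\in Z_n^{s,\infty}$. For each $t$, the set of $(s,t)$-pairs representing $x$ is finite and nonempty. So there is a compatible sequence $(e_t,f_t)$ of such pairs.

Convergence of the Adams spectral sequence gives $\lim_t[T_n,X/X_t]=[T_n,X]^\wedge_2$. Hence $f_{s+2}$ comes from a map $f\colon T_n\to X$. The map $fp$ lifts to some $e\colon U_n\to X_s$, and $[e]\equiv x\pmod{B^s}$ by (5.1).

Conversely, any $f\colon T_n\to X$ with a lift of $fp$ to $X_s$ gives an $(s,t)$-pair for every $t$. Thus
$$Z_n^{s,\infty}/B_n^s\cong\operatorname{gr}^s\Gamma_n.$$

By Proposition 4.2, the class of $x$ is represented by $f_*c_n\in H_n\Omega^\infty X$. The primitives generate $E^\infty$, so the injective algebra map $\operatorname{gr}H_*\Omega^\infty X\to E^\infty$ is also onto. Hence $\widehat H_*$ is the completion of the ring $H_*\Omega^\infty X$ with respect to the weight filtration.

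**Step 2: a rank count.** The squarefree monomials in a homogeneous basis of $V$ form a basis of $\mathbb U(V)$.

For $n\ge1$, the group $\Gamma_n$ is a finite $2$-group with a finite filtration, because $U_n$ is a finite $2$-torsion spectrum. Write $|\Gamma_n|=2^{v_n}$. By Step 1, $E_n^\infty$ is a free $E_0^\infty$-module of finite rank $r_n$, on generators homogeneous in weight, where
$$\sum_{n\ge0}r_n\xi^n=\prod_{n\ge1}(1+\xi^n)^{v_n}.$$
Lifting a basis shows that $\widehat H_n$ is a free $\widehat H_0$-module of rank $r_n$.

By (2.2), $\Gamma_n$ is the cokernel of $[C_n,X]\to[T_n,X]$. For $n\ge1$, both $C_n$ and $T_n$ are $0$-connected. So the numbers $v_n$ and $r_n$ are unchanged when $X$ is replaced by its $0$-connected cover. For that cover, $E_0^\infty=\mathbb F_2$ and the spectral sequence converges strongly. Therefore
$$r_n=\dim H_n\Omega_0^\infty X.$$

**Step 3: degree zero.** Here $\Gamma_0=\pi$, with its Adams filtration $F^s\pi$. The quotients $\pi/F^s\pi$ are finite $2$-groups with limit $\pi_2^\wedge$.

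For $\gamma\in F^s\pi$, Proposition 4.2 shows that $[\gamma]-1=\gamma_*c_0$ has weight at least $2^s$. So $\mathbb F_2[\pi]\to\widehat H_0$ extends to a continuous ring map
$$\mathbb F_2[[\pi_2^\wedge]]=\lim_s\mathbb F_2[\pi/F^s\pi]\longrightarrow\widehat H_0.\tag{7.1}$$

Choose elements $\gamma_\nu\in\pi$ representing a homogeneous basis of $\operatorname{gr}\pi$. Each element of $\pi/F^s\pi$ is uniquely a sum of distinct $\gamma_\nu$ of filtration less than $s$. Hence the squarefree monomials in the elements $[\gamma_\nu]-1$ form a topological basis of the source of (7.1). By Step 1, the leading terms of their images form a basis of $E_0^\infty$. So (7.1) is an isomorphism.

**Step 4: conclusion.** Consider the multiplication map
$$\widehat H_0\otimes H_n\Omega_0^\infty X\to\widehat H_n.$$
Its image is compact, and is dense by Step 1, so the map is onto. By Step 2, its source and target are free modules of the same finite rank over the commutative ring $\widehat H_0$. It is therefore an isomorphism. Together with Step 3, this identifies $H_*\Omega^\infty X\to\widehat H_*$ as claimed.

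Finally, $\mathbb F_2[\pi]\to\mathbb F_2[[\pi_2^\wedge]]$ is an isomorphism exactly when $\pi$ is a finite $2$-group. For finite $\pi$, compare dimensions. For infinite $\pi$, the source is countable and the target is not. This proves Theorem C. ∎

*Proof of Corollary D.* The class $\tau_*c_n$ is the generator of $H_n\Omega^\infty S^n=\mathbb F_2$, because it maps to the generator of $H_nS^n$. So the Hurewicz image of $\alpha$ is $(\alpha\tau)_*c_n$.

If $\alpha\tau p$ has Adams filtration exactly $s$, its class in $\operatorname{gr}^s\Gamma_n$ is nonzero. By Proposition 4.2 and Step 1, the Hurewicz image has weight exactly $2^s$.

If $\alpha\tau p=0$, the Hurewicz image has weight at least $2^s$ for every $s$. It is then zero, because $H_n\Omega_0^\infty X\to\widehat H_n$ is injective by Theorem C. ∎
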